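\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Vmin}{V^{\mathrm{min}}}
\newcommand{\Vmaj}{V^{\mathrm{maj}}}
\newcommand{\iB}{\mathsf{B}}
\newcommand{\iL}{\mathsf{L}}
\newcommand{\iS}{\mathsf{S}}
\newcommand{\iO}{\mathsf{O}}

\title{A Simple Tight Approximation for Fully Dynamic Bin Packing\\ without Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Fully Dynamic Bin Packing, items are inserted and deleted one at a time, and only a bounded number of items may change their bin after each update. The best possible asymptotic approximation ratio is $\alpha\approx 1.3871$. Feldkord, Feldotto and Riechers reached the ratio $(1+\eps)\alpha$ with $\Oh(1/\eps^2)$ moved items per update in the worst case.

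We give a short, self-contained proof of their theorem. It needs no other dynamic packing algorithm as a subroutine and no linear program. The packing is governed by one matching with priorities, and its quality follows from one charging argument. The simpler algorithm also moves only $\Oh(1/\eps)$ items per update.
\end{abstract}

\section{Introduction}

The \emph{Bin Packing Problem} asks for a partition of items with sizes in $(0,1]$ into the smallest number of bins of capacity one. In many applications the set of items keeps changing: jobs on a cluster start and finish, and files on a set of disks are created and erased. A good packing can then only be kept by relocating some items, and each relocation has a price. The \emph{Fully Dynamic Bin Packing Problem}~\cite{IL98} models this situation. After every insertion or deletion, the algorithm may perform a bounded number of \emph{shifting moves}, and its number of bins is compared with the optimum for the current items.

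Very small items are the main obstacle. Early algorithms \emph{bundle} them, so that many tiny items travel together at the price of one move. If every item is counted, the space taken by tiny items is practically frozen. The algorithm must then leave gaps for large items that may never come. Balogh et al.~\cite{BBGR08} showed that, for this reason, no algorithm with a constant number of moves has an asymptotic ratio below
\[
\alpha:=1-\frac{1}{W_{-1}(-2/e^3)+1}\approx 1.3871,
\]
where $W_{-1}$ is the lower real branch of the Lambert function. Feldkord, Feldotto and Riechers~\cite{FFR17} and, independently, Gupta, Guruganesh, Kumar and Wajc~\cite{GGKW17} proved that this bound can be approached. Both worst-case results build on an earlier dynamic algorithm for the larger items. We show that a few greedy rules can take its place.

\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{FFR17}. It is simpler in three places.

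First, the small items are dealt out to independent piles, each with a single filling height. No groups of bins with mixed heights have to be maintained, and the heights are analyzed by one elementary integral. Second, a single matching packs the large items and also combines them with the small ones. In~\cite{FFR17}, these tasks are solved by the Myopic Packing algorithm~\cite{Ivk96} and a separate combination procedure. Third, we compare with the optimum by a charging argument whose only fact about an optimal bin, besides its volume, is that it holds at most two items larger than $1/3$. This replaces the structural lemmas on Myopic Packing and the two long chains of inequalities in~\cite{FFR17}.

No external result is used in the proof. It yields the following statement, which contains the theorem of~\cite{FFR17} and lowers its bound of $\Oh(1/\eps^2)$ moves.

\begin{theorem}\label{thm:main}
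For every $\eps\in(0,1)$, there is a deterministic algorithm for the Fully Dynamic Bin Packing Problem that repacks $\Oh(1/\eps)$ items per insertion or deletion in the worst case and always uses at most $(1+\eps)\alpha\cdot\OPT+\Oh(1/\eps)$ bins. In particular, its asymptotic approximation ratio is at most $(1+\eps)\alpha$.
\end{theorem}

We are not aware of an earlier bound of $\Oh(1/\eps)$ moves for this ratio. We do not claim that this dependence on $\eps$ is optimal.

\subsection{Related Work}

We restrict the discussion to models with repacking. The \emph{Relaxed Online Bin Packing Problem} of Gambosi et al.~\cite{GPT00} has insertions only. Without bundling, Balogh et al.~\cite{BBGR14} approach the ratio $3/2$ in this model, and the lower bound $\alpha$ of~\cite{BBGR08} already applies to it. That bound improved the value $4/3$ shown by Ivkovi\'c and Lloyd~\cite{IL96}.

For the \emph{Fully Dynamic Bin Packing Problem} with bundling, Ivkovi\'c and Lloyd~\cite{IL98} obtain the ratio $5/4$. The simpler Myopic Packing algorithm of Ivkovi\'c~\cite{Ivk96} has ratio $4/3$. Berndt, Jansen and Klein~\cite{BJK20} reach $1+\eps$ through dynamic rounding and linear programming.

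Closest to this paper are the two tight results without bundling, which were merged into the conference paper~\cite{ICALP18}. Our comparisons refer to the two full versions. Feldkord et al.~\cite{FFR17} move $\Oh(1/\eps^2)$ items in the worst case. Gupta et al.~\cite{GGKW17} arrange the small items along a curve given by a linear program. They move $\Oh(1/\eps^2)$ items amortized by periodic recomputation, or $\tilde\Oh(1/\eps^4)$ items in the worst case by running the algorithm of~\cite{BJK20}.

Many of our ingredients come from these works. The profile of filling heights goes back to the lower bound~\cite{BBGR08} and is used in both~\cite{FFR17} and~\cite{GGKW17}. Keeping small items sorted, with occasional buffer bins, is due to~\cite{BJK20} and also appears in both. From~\cite{FFR17} we take the division into minor and major items, the greedy assignment to reserved spaces, the volume argument for items of intermediate size, and the plan of mixing the volume bound with a second lower bound on the optimum. Letting an item displace items of lower classes is the myopic principle of~\cite{IL98,Ivk96}. Our version resembles the procedure of Gale and Shapley~\cite{GS62}, which~\cite{GGKW17} adapts for general movement costs. Leftover items are grouped as in the Harmonic algorithm of Lee and Lee~\cite{LL85}. Geometric rounding and round-robin distribution are standard tools.

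\subsection{Model}

The instance starts empty, and in each step one item with a size in $(0,1]$ is inserted or deleted. After each step, the algorithm must present a packing of the current items into unit bins. An item that is present before and after the step and has changed its bin counts as one shifting move, whatever its size. We write $\ALG$ for the current number of nonempty bins and $\OPT$ for the minimum number of bins for the current items. The asymptotic approximation ratio is the limit superior of the worst value of $\ALG/\OPT$ as $\OPT\to\infty$. All constants hidden in $\Oh(\cdot)$ are absolute.

\section{Algorithmic Approach}\label{sec:approach}

Throughout, let
\[
k:=\lceil 20/\eps\rceil,\qquad \delta:=1/k,\qquad \beta:=\alpha-1,\qquad \gamma:=\beta/\alpha=1-1/\alpha .
\]
By the definition of $\alpha$, the number $w=-1-1/\beta=-1/\gamma$ satisfies $we^w=-2/e^3$. This gives the first of the following facts. The others follow from $\alpha\approx1.3871$, and we need nothing else about $\alpha$:
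\begin{equation}\label{eq:constants}
\gamma\, e^{(1-2\beta)/\beta}=\tfrac12,\qquad \tfrac38<\beta<\tfrac12,\qquad \tfrac14<\gamma<\tfrac13 .
\end{equation}
Items of size at most $\delta$ are \emph{minor}, and all others are \emph{major}. Their total sizes $\Vmin$ and $\Vmaj$ satisfy $\Vmin+\Vmaj\le\OPT$. The major items fall into four classes by size:
\[
\iB:\ (\tfrac12,1],\qquad \iL:\ (\tfrac13,\tfrac12],\qquad \iS:\ (\gamma,\tfrac13],\qquad \iO:\ (\delta,\gamma].
\]

Section~\ref{sec:minor} collects the minor items in \emph{chunks} of various heights. A chunk is never moved. The heights are distributed so that, for every $p\in[\gamma,1/2]$, only about $(\beta/p)\Vmin$ chunks have height $p$ or more.

Sections~\ref{sec:major} and~\ref{sec:combination} build the bins. The $\iB$ items and pairs of leftover $\iL$ items act as \emph{hosts}. Each host may receive one \emph{guest}, which is an $\iL$ item, an $\iS$ item or a chunk, in this order of preference. The $\iO$ items fill the gaps at the end. If some of them are left over, essentially all bins are filled to $1/\alpha$ and there is nothing to prove.

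Otherwise, the analysis looks at the size $p$ of the smallest $\iS$ item or chunk without a host, capped at $1/2$, and pays $\mu=\beta/p$ per unit of volume. The minor items pay for the bins with chunks of height at least $p$. Every other bin with a host contains major items of total size above $1-p$, so its payment falls short of $1$ by less than $1-\mu(1-p)=\alpha-\mu$. We show that the shortfalls add up to at most $(\alpha-\mu)\OPT$. Since the volume costs at most $\mu\cdot\OPT$, the ratio $\alpha$ follows.

\section{Reserving Space among Minor Items}\label{sec:minor}

A \emph{chunk} is a nonempty set of minor items with a fixed \emph{height} $h\in(1/4,1]$. Its \emph{load}, the total size of its items, must not exceed $h$. The chunk is \emph{full} if its load is larger than $h-\delta$.

A \emph{pile} is a row of chunks of the same height $h$ in which the items are sorted by nondecreasing size from left to right. It satisfies the following invariant.
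\begin{itemize}
\item[(I1)] Every chunk that is neither full nor the last one is directly preceded by $k$ full chunks.
\end{itemize}

\noindent\textbf{Insertion and deletion:}
An insertion into an empty pile creates a chunk. Otherwise, let $C_0$ be the chunk that loses the item or, respecting the order, receives it. Let $C_1,C_2,\dots$ be the chunks to its right. We choose an index $m\le 2k$ from the state before the update. If $C_0,\dots,C_{2k}$ all exist and are full, then $m:=k$. If not, $m$ is the first index for which $C_m$ is not full or is the last chunk. After changing $C_0$, we repair the pile.
\begin{enumerate}
\item For $i=0,\dots,m-1$: if the load of $C_i$ exceeds $h$, move its largest item to $C_{i+1}$; if $C_i$ is no longer full, move the smallest item of $C_{i+1}$ to $C_i$.
\item If the load of $C_m$ exceeds $h$, move its largest item to a new chunk directly to its right. If $C_m$ is empty, remove it.
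\end{enumerate}

\paragraph*{Choice of Parameters}
We use $k$ piles. Pile $j\in\{1,\dots,k\}$ has height $h_j:=h(j/k)$, where
\[
h(u):=\begin{cases}\gamma\, e^{u/\beta}&\text{for } 0\le u\le 1-2\beta,\\ 1&\text{for } 1-2\beta<u\le 1.\end{cases}
\]
By~\eqref{eq:constants}, the first branch rises from $\gamma$ to $1/2$. Hence $h$ is nondecreasing and every $h_j$ exceeds $\gamma$.

All piles should receive about the same volume. To this end, the size of each minor item is rounded up to the nearest value $\delta(1+\delta)^{-i}$ with an integer $i\ge0$, and the piles work with these rounded sizes. The items of each rounded size are numbered consecutively from $1$, and number $r$ is stored in the pile $j\equiv r\pmod k$. A new item gets the next number. When an item is deleted, the highest-numbered item of the same rounded size takes over its number and its position, unless it is the deleted item itself. The position of the highest number is then deleted from its pile. Thus each update costs at most one move plus one update of one pile.

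\paragraph*{Analysis}
The proofs of the next two lemmas are in Appendix~\ref{app:minor}. Later sections use only the second one.

\begin{lemma}\label{lem:pile}
An update of a pile preserves the order, the load limits and (I1). It moves at most $2k+1$ items and creates or removes at most one chunk. A pile of height $h$ and total load $V$ has at most $(1+\delta)V/(h-\delta)+1$ chunks.
\end{lemma}

\begin{lemma}\label{lem:chunks}
Inserting or deleting a minor item moves $\Oh(k)$ items between chunks and creates or removes at most one chunk. At all times,
\begin{enumerate}
\item[(a)] the heights of all chunks sum to at most $(1+\eps)\Vmin+\Oh(k)$, and
\item[(b)] for each $p\in[\gamma,1/2]$, at most $(1+\eps)\frac{\beta}{p}\Vmin+\Oh(k)$ chunks have height at least $p$.
\end{enumerate}
\end{lemma}

\section{Grouping and Matching Major Items}\label{sec:major}

We need two tools for the major items.

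\medskip\noindent\textbf{Groups:}
An $\iL$, $\iS$ or $\iO$ item for which no better place is found will be called \emph{loose}. For each $j\in\{2,\dots,k-1\}$, the loose items with sizes in $(\frac1{j+1},\frac1j]$ are kept in \emph{complete groups} of $j$ items and at most one \emph{incomplete group}. A newly loose item joins the incomplete group or starts one. A gap in a complete group is filled from the incomplete group if there is one; otherwise that group becomes the incomplete one. So adding or removing a loose item moves at most one other item. A complete group of two $\iL$ items is called a \emph{pair}. If a pair changes a member, we regard it as removed and replaced by a new pair. Adding or removing a loose $\iL$ item then removes at most one pair and creates at most one.

\medskip\noindent\textbf{Matching:}
Consider a set of \emph{hosts} and a set of \emph{guests}, all with fixed sizes, where each guest has one of at most $k+2$ \emph{ranks}. A guest \emph{fits} a host if their sizes sum to at most $1$. We maintain a matching between hosts and fitting guests with the following property.
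\begin{itemize}
\item[(I2)] If an unmatched guest fits a host, this host is matched with a guest of the same or a higher rank.
\end{itemize}
When a host or a guest is added or removed, we apply one of two rules.
\begin{enumerate}
\item A host that is new, or whose guest was removed, takes a guest of highest rank among the unmatched guests that fit it, if there are any.
\item A guest that is new, or whose host was removed, looks for a host that it fits and that is unmatched or has a guest of lower rank. If there is such a host, the two are matched. The displaced guest, if any, continues in the same way.
\end{enumerate}

\paragraph*{Properties of the Algorithm}
A change may pass through many hosts, but all except one of the objects involved keep their status as matched or unmatched. This is shown in Appendix~\ref{app:major}.

\begin{lemma}\label{lem:matching}
After one host or guest is added or removed, the rules restore (I2) and create at most $k+2$ new edges of the matching. The set of unmatched hosts and guests gains or loses exactly one element.
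\end{lemma}

\section{Assembling the Packing}\label{sec:combination}

The hosts are the $\iB$ items and the pairs. The guests are the $\iL$ items, the $\iS$ items and the chunks, where the size of a chunk is its height. The $\iL$ items have the highest rank and the $\iS$ items the second highest. The chunks follow in order of decreasing height, with equal ranks for equal heights. Every host is larger than $1/2$, and every guest is larger than $\gamma$.

An $\iL$ or $\iS$ item is loose exactly if it is an unmatched guest. In particular, the two members of a pair remain unmatched guests while together they form a host. The packing has three kinds of bins:
\begin{itemize}
\item a \emph{matched bin} holds a host and its guest;
\item a \emph{single bin} holds an unmatched host or an unmatched chunk, and possibly some $\iO$ items;
\item a \emph{group bin} holds a group of loose items that is not a pair.
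\end{itemize}
The $\iO$ items outside the single bins are loose. The \emph{level} of a bin is the total size of its major items plus the height of its chunk, if it has one. A single bin is \emph{low} if its level is at most $1-\gamma=1/\alpha$. Any $\iO$ item can be added to a low bin without raising the level above $1$. Our last invariant is the following.
\begin{itemize}
\item[(I3)] If some $\iO$ item is loose, then no single bin is low.
\end{itemize}

\noindent\textbf{Insertion and deletion:}
Each update is processed in four steps.
\begin{enumerate}
\item If the item is minor, update the piles. If a chunk or a $\iB$, $\iL$ or $\iS$ item has appeared or disappeared, add or remove this guest or host and restore (I2).
\item Update the groups of loose $\iL$ items. For each pair that disappears or appears, remove or add this host and restore (I2). Then update the groups of loose $\iS$ items.
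\item Realize the new matching by moving major items; every chunk stays in its bin. If the host or chunk of a single bin has been matched or removed, the $\iO$ items of this bin become loose. An inserted $\iO$ item also becomes loose, and a deleted one is taken out of its bin or group.
\item While there are a loose $\iO$ item and a low bin, move the item into the bin.
\end{enumerate}
No bin contains two chunks, so Step~3 is always possible.

\paragraph*{Analysis}
The number of moves follows from Lemmas~\ref{lem:chunks} and~\ref{lem:matching}; the count is carried out in Appendix~\ref{app:combination}.

\begin{lemma}\label{lem:moves}
Each update restores (I2) and (I3) with $\Oh(k)$ shifting moves.
\end{lemma}

It remains to bound the number of bins.

\begin{lemma}\label{lem:quality}
After each update, $\ALG\le(1+\eps)\alpha\cdot\OPT+\Oh(k)$.
\end{lemma}

\begin{proof}
There are fewer than $k$ incomplete groups, and we disregard their bins.

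\smallskip\noindent\emph{Case 1: Some $\iO$ item is loose.}
Then every bin has a level above $1-\gamma=1/\alpha$. For single bins, this is (I3). Matched bins have a level above $1/2+\gamma$ and group bins a level above $3/4$, and both values exceed $1-\gamma$ because $\gamma>1/4$. By Lemma~\ref{lem:chunks}(a), the levels sum to at most $\Vmaj+(1+\eps)\Vmin+\Oh(k)\le(1+\eps)\OPT+\Oh(k)$. The claim follows.

\smallskip\noindent\emph{Case 2: No $\iO$ item is loose.}
Let $p$ be the minimum of $1/2$ and the sizes of all unmatched $\iS$ items and unmatched chunks. Then $p\in[\gamma,1/2]$, and so
\[
\mu:=\beta/p\in[2\beta,\alpha].
\]
By Lemma~\ref{lem:chunks}(b), at most $(1+\eps)\mu\Vmin+\Oh(k)$ bins contain a chunk of height at least $p$. These include the bins of all unmatched chunks. Let $\mathcal X$ be the set of the remaining bins. Each of them contains a host or consists of three loose $\iS$ items. For $X\in\mathcal X$, let $f(X)$ be the total size of the major items in $X$, and call $d(X):=1-\mu f(X)$ its \emph{deficit}. We claim that
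\begin{equation}\label{eq:deficit}
\sum_{X\in\mathcal X}d(X)\le(\alpha-\mu)\OPT .
\end{equation}

A bin with three loose $\iS$ items has $f(X)\ge3p$. Its deficit is at most $1-3\beta<0$, so it can be dropped from the sum.

A bin $X\in\mathcal X$ with a host has $f(X)>1-p$. Indeed, if the guest is an $\iL$ or $\iS$ item, then $f(X)>1/2+\gamma>1-\gamma\ge1-p$. Otherwise the host has no guest, or its guest is a chunk of height less than $p$. For $p=1/2$, the host alone is larger than $1-p$. For $p<1/2$, there is an unmatched $\iS$ item or chunk of size $p$. It outranks all chunks of height less than $p$, so by (I2) it does not fit the host, and again the host is larger than $1-p$. Consequently,
\begin{equation}\label{eq:onebin}
d(X)<1-\mu(1-p)=\alpha-\mu .
\end{equation}

We charge $d(X)$ to the host of $X$. A $\iB$ item receives all of it, and the members of a pair receive one half each. Consider any bin of an optimal packing. It contains at most two charged items, since these are larger than $1/3$. If it contains at most one charged item, or two charged $\iL$ items, then its total charge is at most $\alpha-\mu$, by~\eqref{eq:onebin} and $\alpha-\mu\ge0$.

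The only other possibility is a charged $\iB$ item $b$ together with a charged $\iL$ item $\ell$. The item $\ell$ belongs to a pair, so it is an unmatched guest, and it fits $b$. By (I2), the guest of $b$ is an $\iL$ item. In our packing, the bin of $b$ therefore has $f>5/6$, and the bin of $\ell$ has $f>2/3$. The two charges sum to less than
\[
\Bigl(1-\frac{5\mu}6\Bigr)+\frac12\Bigl(1-\frac{2\mu}3\Bigr)=\frac32-\frac\mu6-\mu\le\frac32-\frac\beta3-\mu\le\alpha-\mu ,
\]
where we used $\mu\ge2\beta$ and then $\beta\ge3/8$. Summing over the optimal bins proves~\eqref{eq:deficit}.

Now $|\mathcal X|=\sum_{X\in\mathcal X}\bigl(\mu f(X)+d(X)\bigr)\le\mu\Vmaj+(\alpha-\mu)\OPT$. Adding the other bins gives
\[
\ALG\le(1+\eps)\mu\,(\Vmin+\Vmaj)+(\alpha-\mu)\OPT+\Oh(k)\le(1+\eps)\alpha\cdot\OPT+\Oh(k).\qedhere
\]
\end{proof}

Since $k=\Oh(1/\eps)$, Lemmas~\ref{lem:moves} and~\ref{lem:quality} prove Theorem~\ref{thm:main}. Inputs without deletions are a special case, so the corresponding corollary of~\cite{FFR17} improves in the same way.

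\begin{corollary}
For every $\eps\in(0,1)$, the Relaxed Online Bin Packing Problem admits an algorithm with asymptotic approximation ratio at most $(1+\eps)\alpha$ that repacks $\Oh(1/\eps)$ items per insertion.
\end{corollary}

\appendix

\section{Proofs from Section~\ref{sec:minor}}\label{app:minor}

\begin{proof}[Proof of Lemma~\ref{lem:pile}]
The bounds on moves and on created or removed chunks are immediate, and each move keeps the items sorted.

A full chunk that has gained or lost one item $x$ is repaired by one move. If its load now exceeds $h$, it gives away an item with size between that of $x$ and $\delta$. If it is no longer full, it receives such an item. In both cases the new load lies in $(h-\delta,h]$. By induction, $C_0,\dots,C_{m-1}$ are full and within the load limit after Step~1, and $C_m$ has gained or lost at most one item. If $C_m$ exceeds the limit, Step~2 repairs it in the same way and leaves it full.

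For (I1), there are three cases. If $C_m$ was not full, it cannot exceed the limit. No new non-full chunk arises, and $C_m$ was not among the $k$ full predecessors of any chunk. If $C_m$ was the last chunk, only the last chunk of the row can be newly non-full. In the remaining case $m=k$, and the only possible new non-full chunk is $C_k$ or the chunk created next to it. It has at least $k$ full chunks directly on its left and the full chunks $C_{k+1},\dots,C_{2k}$ directly on its right. So (I1) holds in each case.

Finally, at most $V/(h-\delta)$ chunks are full. By (I1), every other chunk except the last has its own $k$ full chunks. Hence the total number is at most $(1+1/k)V/(h-\delta)+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chunks}]
The first sentence follows from Lemma~\ref{lem:pile}. Suppose that $n_i$ items have the rounded size $s_i=\delta(1+\delta)^{-i}$. Then $\sum_i n_is_i\le(1+\delta)\Vmin$ and $\sum_i s_i=1+\delta$. So each pile has a total load of at most
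\[
\sum_{i\ge0}\Bigl(\frac{n_i}k+1\Bigr)s_i\le(1+\delta)\Bigl(\frac{\Vmin}k+1\Bigr).
\]
We have $h_j-\delta\ge(1-4\delta)h_j$ because $h_j>1/4$, and $(1+\delta)^2/(1-4\delta)\le1+8\delta$ because $\delta\le1/20$. By Lemma~\ref{lem:pile}, the number of chunks in pile $j$ is therefore at most
\begin{equation}\label{eq:pile}
(1+8\delta)\frac{\Vmin}{k\,h_j}+7 .
\end{equation}
Multiplying by $h_j\le1$ and summing over $j$ proves~(a).

For~(b), let $u_p\in[0,1-2\beta]$ be the point with $h(u_p)=p$. On $[0,1-2\beta]$, the function $-\beta/h$ is an antiderivative of $1/h$, and $h(1-2\beta)=1/2$. Thus
\[
\int_{u_p}^1\frac{du}{h(u)}=\Bigl(\frac\beta p-2\beta\Bigr)+2\beta=\frac\beta p .
\]
Let $j_0$ be the first index with $h_{j_0}\ge p$, so that $j_0/k\ge u_p$. Since $1/h$ is nonincreasing and $3\beta>1$,
\[
\sum_{j\ge j_0}\frac1{k\,h_j}\le\frac1{kp}+\int_{j_0/k}^1\frac{du}{h(u)}\le\frac{\delta+\beta}p\le(1+3\delta)\frac\beta p .
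\]
Now sum~\eqref{eq:pile} over $j\ge j_0$ and use $(1+8\delta)(1+3\delta)\le1+13\delta\le1+\eps$.
\end{proof}

\section{Proofs from Section~\ref{sec:major}}\label{app:major}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Removing an unmatched host or guest preserves (I2) and needs no further action.

Under the first rule, only the host in question can violate (I2), and its choice of a guest repairs this. Either the host joins the unmatched set or one guest leaves it.

Under the second rule, each step gives a host a guest of higher rank than before, or its first guest. Hence all violations of (I2) involve the guest that is currently searching, and none remains when the search stops. The ranks of the searching guests strictly decrease, so there are at most $k+2$ steps. In the end, either one host leaves the unmatched set or the last searching guest joins it.
\end{proof}

\section{Proofs from Section~\ref{sec:combination}}\label{app:combination}

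\begin{proof}[Proof of Lemma~\ref{lem:moves}]
By Lemma~\ref{lem:matching}, at most one $\iL$ item enters or leaves the set of loose items in Step~1. So Step~2 removes at most one pair and adds at most one. No $\iL$ item fits a pair. A new pair therefore takes no $\iL$ item, and the guest of a removed pair ranks below the $\iL$ items and cannot displace one. Hence Step~2 does not change the set of loose $\iL$ items again, and (I2) holds after at most three applications of Lemma~\ref{lem:matching}.

These applications create $\Oh(k)$ matched bins, each with at most three major items. Only $\Oh(1)$ hosts and guests enter or leave the unmatched set. So only $\Oh(1)$ single bins appear or disappear, and the groups of loose $\iL$ and $\iS$ items undergo $\Oh(1)$ changes. Chunks stay in their bins, so minor items move only as described in Lemma~\ref{lem:chunks}. All this takes $\Oh(k)$ moves.

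It remains to count the moves of $\iO$ items. A bin holds fewer than $k$ of them, so $\Oh(k)$ of them become loose in Step~3. Step~4 establishes (I3). If no $\iO$ item was loose before the update, it runs for $\Oh(k)$ rounds. Otherwise no bin was low before the update, by (I3). A bin that is low now must then be a new single bin or the bin from which an $\iO$ item was deleted. There are $\Oh(1)$ such bins and each accepts fewer than $k$ items, so again there are $\Oh(k)$ rounds. Each item that enters or leaves a group causes $\Oh(1)$ moves, which gives $\Oh(k)$ moves in total.
\end{proof}

\end{document}
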